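\documentclass[12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{enumitem}
\usepackage{titlesec}
\titleformat{\section}[block]{\large\normalfont\filcenter}{\thesection.}{.5em}{}
\titleformat{\subsection}[block]{\normalfont\bfseries\filright}{\thesubsection.}{.5em}{}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\pri}{\mathrel{P}}
\newcommand{\wdiv}{\mathrel{\unrhd_r}}
\newcommand{\sdiv}{\mathrel{\rhd_r}}
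\newcommand{\tot}[1]{\langle #1\rangle}
\setlist[enumerate]{label={$(\roman*)$},itemsep=1pt}

\begin{document}
\title{Diversity and Merit Along the Whole Frontier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Does an institution that trades diversity against merit need to choose a diversity index? Echenique, Mekonnen, and Yenmez show that it does not if diversity comes first. We prove the same for the whole Pareto frontier. Under any system of rank cutoffs, one group maximizes every Schur-concave index and has the highest merit among equally diverse groups. All strictly Schur-concave indices generate the same frontier, and single swaps characterize it. These results allow overlapping types. For disjoint types, we classify the feasibility constraints under which optimal groups always exist. Among constraints on composition, they are exactly the systems of reserves and quotas. Exchanging the roles of diversity and merit is possible for every target if and only if there are at most four types.
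\end{abstract}

\section{Introduction}
Few institutions put diversity ahead of merit at any price. An agency may want a representative workforce and still require each hire to be near the top of an examination list. Such an institution has to compare groups that are all imperfectly diverse, and diversity indices can rank these groups differently. Must it then commit to an index?

\citet{emy}, henceforth EMY, compare groups by applying majorization to their deviations from a target composition. They prove that all strictly Schur-concave indices have the same maximizers, and that a reserve-and-quota policy finds the highest-merit group among them. This describes the most diverse point of the diversity-merit frontier. We describe the entire frontier and determine how far the description extends.

To illustrate, rank nine agents from $1$ (best) to $9$. Agents $1$--$4$ have the first type, agents $5$--$7$ the second, and agents $8$--$9$ the third. Six are to be selected, and the target is equal representation. The groups $\{1,2,3,4,5,8\}$ and $\{1,2,3,5,6,7\}$ have distributions $(4,1,1)$ and $(3,3,0)$. Shannon entropy prefers the first, and R\'enyi entropy of order three prefers the second. Now suppose that the institution expresses its concern for merit through a \emph{merit standard}, which attaches a rank cutoff to each seat. Any standard that admits both groups also admits $\{1,2,3,5,6,8\}$, whose distribution $(3,2,1)$ is more diverse than either. The disagreement between the indices therefore never affects the decision.

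Our first result shows that this is general. Under every attainable merit standard, some group is at least as diverse as every other group that meets the standard, and dominates in merit every equally diverse one. The result of EMY is the case of a vacuous standard. Ours also allows overlapping types, exogenous reserves and quotas, and matroid constraints within types.

We then characterize the frontier. It consists of the groups that are optimal for some merit standard, and it is the same for every strictly Schur-concave index. In the model of EMY, a group is on the frontier exactly when no swap of two agents improves it. Every such group results from a simple policy that gives each seat to the most under-represented type with a qualified candidate.

Next, we consider disjoint types and an arbitrary family of feasible groups. We give necessary and sufficient conditions on this family, both for the conclusion of EMY and for ours. If feasibility depends only on composition, the former holds exactly for $M$-convex constraints, and the latter exactly for type-specific reserves and quotas.

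Finally, we exchange the two objectives and ask whether every diversity standard has a merit-dominant group. It does when there are at most four types, or when all but one of the target numbers have the same fractional part. Otherwise it need not. The counterexamples cover every remaining target that gives each type at least three seats. We do not classify smaller targets.

\subsection{Related Literature}
The diversity preorder is due to EMY, whose earlier paper \citep{emychoice} connects the maximally diverse groups to matroids and to the theorem of \citet{gale}. We use that connection throughout. \citet{emypref} characterize, given an upper-bound property, the distributional preferences whose best groups form the bases of a matroid. In all three papers, the selection rule puts the distributional objective first.

The closest analysis of a whole frontier is \citet{hkyy}. They fix a real-valued objective and, under concavity conditions, find a merit-dominant group for each level of it. When such groups exist, the frontier is totally ordered by merit. This fails in Example~\ref{ex:frontier} for every strictly Schur-concave index, which is why we place the constraint on merit. \citet{bohm} study committee elections that maximize particular indices. \citet{celebi} study objectives that add scores to concave utilities of representation, as in the last part of Proposition~\ref{prop:frontier}. \citet{gorski} show that weighted sums support all efficient bases of a matroid when one of two linear objectives is binary. Our convention for overlapping types follows \citet{sonmez}.

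Least majorized elements of $M$-convex sets are studied by \citet{tamir} and \citet{frankmurota}. \citet{schoot} proves a converse for bounded hole-free sets. Lemma~\ref{lem:nearest} is the standard exchange argument of this literature with a real shift. Lemma~\ref{lem:link} is the standard transport of matroids through linking systems \citep{schrijver}, and Lemma~\ref{lem:local} is a variant of the local exchange theorem in \citet{murota}. We claim no novelty for these tools, and Proposition~\ref{prop:standard} follows quickly from the first two. Our classifications differ from the known converse in that they concern arbitrary families of groups, use only targets in the simplex, and involve merit as well as diversity.

\section{Model}
\subsection{Preliminaries}
We write $\chi_e$ for a unit vector, $\chi_A$ for the indicator vector of a set, $\tot{w}$ for the sum of the coordinates of $w$, and $w(J)$ for $\sum_{j\in J}w_j$. The Euclidean norm is $\|\cdot\|$. We abbreviate $(A\cup\{b\})\setminus\{a\}$ to $A+b-a$.

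For $w,w'\in\R^n$ with equal sums, $w$ \emph{majorizes} $w'$, written $w\succ w'$, if for every $k$ the $k$ largest coordinates of $w$ sum to at least those of $w'$. Equivalently,
\[
H_s(w)\geq H_s(w')\quad\text{for all }s\in\R,\qquad\text{where }H_s(w)\coloneqq\sum_i(w_i-s)_+ ;
\]
see \citet[Section 4.B]{moa}. The relation is preserved by negating both vectors and by appending the same coordinates to both. For $i\neq j$, we have $w\succ w-\chi_i+\chi_j$ if and only if $w_i\geq w_j+1$. We call such a move a \emph{unit transfer}. The majorization is strict when $w_i>w_j+1$. A function $\Psi$ is \emph{Schur-concave} if $w\succ w'$ implies $\Psi(w')\geq\Psi(w)$, and \emph{strictly} so if, in addition, strict majorization gives a strict inequality. An example is $-\|w\|^2$.

A nonempty set $S\subseteq\Z^E$ is \emph{$M$-convex} if, whenever $p,p'\in S$ and $p_e>p'_e$, there is a coordinate $f$ with $p_f<p'_f$ such that
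\[
p-\chi_e+\chi_f\in S\quad\text{and}\quad p'+\chi_e-\chi_f\in S.
\]
We call this an \emph{exchange at $e$}. A family of sets is a \emph{base family} if its indicator vectors form an $M$-convex set, that is, if it consists of the bases of a matroid. A family $\G$ is a \emph{generalized matroid} if $\{(-\chi_G,|G|):G\in\G\}$ is $M$-convex. The independent sets of a matroid form one, and so do the subsets whose size lies in a given interval.

\subsection{Setup}
There is a finite population $\A$ with a strict priority ranking $P$. Let $\rk(a)$ be the rank of agent $a$, with $1$ the best, and let $T_m$ be the set of the $m$ best agents. For groups of equal size, $A$ \emph{priority dominates} $B$ if for every $k$ the $k$-th best member of $A$ is at least as good as that of $B$. Equivalently, $|A\cap T_m|\geq|B\cap T_m|$ for all $m$. A \emph{score} is a function $v:\A\to\R$ with $v(a)>v(b)$ whenever $a\pri b$.

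The types are $\N=\{1,\dots,n\}$, the group size is $q\geq1$, and the target composition $r$ is a probability vector. Put $t\coloneqq qr$ and $d(y)\coloneqq y-t$. For distributions $y,z$ with sum $q$, we say that $y$ is \emph{more $r$-diverse} than $z$, written $y\wdiv z$, if $d(z)\succ d(y)$. The strict and symmetric parts are $\sdiv$ and $\sim_r$. This is the preorder of EMY (their Proposition 1), since their transformed distribution exceeds $d(y)$ by $q/n$ in every coordinate.

An \emph{outcome} is a pair $(A,y)$ with $A\subseteq\A$, $y\in\Z_+^n$, and $\tot y=|A|$. Here $y_i$ is the number of members counted toward type $i$.

\begin{definition}
A set of outcomes $\Lambda$ is a \emph{linking system} if $\widehat\Lambda\coloneqq\{(-\chi_A,y):(A,y)\in\Lambda\}$ is $M$-convex. An outcome is \emph{feasible} if it lies in $\Lambda$ and $|A|=q$.
\end{definition}

The following are linking systems, as we verify in the Appendix.
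\begin{enumerate}[label={$(\alph*)$}]
\item \emph{The basic model}, which is that of EMY. Each agent has one type $\tau(a)$, and $\A_i$ is the set of type-$i$ agents. The outcomes are all pairs $(A,\xi(A))$, where $\xi_i(A)\coloneqq|A\cap\A_i|$. With disjoint types, we identify an outcome with its group.
\item \emph{Constraints within types.} As in $(a)$, but each $A\cap\A_i$ must belong to a given generalized matroid.
\item \emph{Overlapping types.} Each agent has a set of types and, if selected, is counted toward exactly one of them.
\item \emph{Reserves and quotas.} Any linking system restricted by integer bounds $L\leq y\leq U$, provided that some outcome remains.
\end{enumerate}
Except in Section~\ref{sec:domain}, we work with an arbitrary linking system.

\section{Maximal Diversity under a Merit Standard}
A \emph{merit standard} is a list $c$ of integers $1\leq c_1\leq\dots\leq c_q\leq|\A|$. A group \emph{meets} $c$ if its members can be assigned one-to-one to the seats so that the holder of seat $k$ has rank at most $c_k$. For a group of size $q$, this is equivalent to
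\begin{equation}\label{eq:meet}
|A\cap T_m|\geq|\{k:c_k\leq m\}|\quad\text{for all }m.
\end{equation}
A standard can thus impose any minimum number of members from each top segment of the ranking. In particular, it can require priority dominance over a benchmark group. It is \emph{attainable} if some feasible outcome meets it, and \emph{vacuous} if $c_k=|\A|$ for all $k$.

\begin{definition}\label{def:optimal}
A feasible outcome $(A,y)$ that meets $c$ is \emph{$c$-optimal} if, for every feasible $(B,z)$ that meets $c$, either
\begin{enumerate}
\item $y\sdiv z$, or
\item $y\sim_r z$ and $A$ priority dominates $B$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:standard}
For every linking system, target, priority ranking, and attainable merit standard $c$, there is a $c$-optimal outcome. Its group is unique.
\end{proposition}

The optimal outcome maximizes $\Psi(d(\cdot))$ subject to the standard for every Schur-concave $\Psi$. If $\Psi$ is strictly Schur-concave, the maximizers are exactly the outcomes that meet the standard and are as diverse as the optimal one. In the basic model with the vacuous standard, we recover the robustness and optimality conclusions of EMY (their Propositions 2 and 5).

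Suppose that $(\varnothing,0)\in\Lambda$, as in $(a)$ and $(c)$, with or without upper quotas. The \emph{cutoff policy} starts from $(A,y)=(\varnothing,0)$ and fills seats $k=1,\dots,q$ as follows.
\begin{description}
\item[Find the candidates:] List the pairs $(b,j)$ such that $b\notin A$, $\rk(b)\leq c_k$, and $(A+b,y+\chi_j)\in\Lambda$.
\item[Fill the seat:] Among the listed pairs with the smallest $y_j-t_j$, take one whose agent has the highest priority, and move to $(A+b,y+\chi_j)$.
\end{description}

\begin{proposition}\label{prop:policy}
If $(\varnothing,0)\in\Lambda$ and $c$ is attainable, the cutoff policy fills every seat and ends at a $c$-optimal outcome.
\end{proposition}

\section{The Diversity-Merit Frontier}
A feasible outcome $(B,z)$ \emph{improves} $(A,y)$ if $B$ priority dominates $A$ and $z\wdiv y$, with $B\neq A$ or $z\sdiv y$. A feasible outcome is \emph{efficient} if none improves it. We define \emph{$\Psi$-efficiency} in the same way, with diversity compared by $\Psi(d(\cdot))$.

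An index compares more pairs than the preorder does, so one might expect it to remove some efficient outcomes from the frontier. It removes none.

\begin{proposition}\label{prop:frontier}
For a feasible outcome $(A,y)$, the following are equivalent.
\begin{enumerate}
\item It is efficient.
\item It is $c$-optimal for some merit standard $c$.
\item It is $\Psi$-efficient for every strictly Schur-concave $\Psi$.
\item It is $\Psi$-efficient for some strictly Schur-concave $\Psi$.
\item No feasible $(B,z)$ with $|B\setminus A|\leq1$ and $\|z-y\|_1\leq2$ improves it.
\item For every strictly concave $g:\R\to\R$, there is a score $v$ such that $(A,y)$ maximizes $\sum_{b\in B}v(b)+\sum_{i}g(d_i(z))$ over feasible outcomes $(B,z)$.
\end{enumerate}
\end{proposition}

By Part $(ii)$, the cutoff policy generates the whole frontier as the cutoffs vary, up to equally diverse ways of counting the same group. Part $(v)$ makes efficiency easy to check. In the basic model, a group $A$ of size $q$ is efficient if and only if, whenever a rejected agent $b$ outranks a selected agent $a$,
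\begin{equation}\label{eq:swap}
\tau(a)\neq\tau(b)\quad\text{and}\quad d_{\tau(a)}(\xi(A))<d_{\tau(b)}(\xi(A))+1.
\end{equation}

\begin{example}\label{ex:frontier}
Return to the nine agents of the Introduction. By \eqref{eq:swap}, a group is efficient exactly when it takes the best agents of each type and its distribution is weakly decreasing. There are five such groups, with distributions
\[
(4,2,0),\quad(4,1,1),\quad(3,3,0),\quad(3,2,1),\quad(2,2,2).
\]
The policy of EMY selects the last. The second and third are incomparable in both merit and diversity. With $c=(3,4,5,6,7,8)$, each seat must go to one of the three best remaining agents. The cutoff policy then selects $1,2,5,6,3,8$, in this order, and reaches $(3,2,1)$.
\end{example}

\section{Reserves and Quotas as a Maximal Domain}\label{sec:domain}
Which constraints are compatible with Proposition~\ref{prop:standard}? In this section, types are disjoint and the feasible groups form an arbitrary nonempty family $\X$ of $q$-element subsets of $\A$. Definition~\ref{def:optimal} applies without change.

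\begin{definition}
The family $\X$ is \emph{regular} if a $c$-optimal group exists for every target, priority ranking, and attainable standard $c$. It is \emph{endpoint-regular} if one exists for every target and priority ranking when the standard is vacuous.
\end{definition}

Endpoint-regularity is the conclusion that EMY obtain when all groups of size $q$ are feasible. Let $Y\coloneqq\xi(\X)$ and $\G_i\coloneqq\{A\cap\A_i:A\in\X\}$.

\begin{proposition}\label{prop:endpoint}
The family $\X$ is endpoint-regular if and only if all of the following hold.
\begin{enumerate}
\item $Y$ is $M$-convex.
\item $\X=\{A:\xi(A)\in Y\text{ and }A\cap\A_i\in\G_i\text{ for all }i\}$.
\item For all $i$ and $k$, the members of $\G_i$ of size $k$ or $k+1$, if there are any, form a generalized matroid.
\end{enumerate}
\end{proposition}

Call type $i$ \emph{variable} if $y_i$ is not constant on $Y$. The case of exactly two variable types is special, because diversity is then totally ordered. Suppose that these are types $1$ and $2$ and that $\X$ is endpoint-regular. We show in the Appendix that the feasible groups with $k$ type-$1$ agents have a priority-dominant member $A_k$, and that $A_k=A_{k-1}+a_k-b_k$ for a type-$1$ agent $a_k$ and a type-$2$ agent $b_k$.

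\begin{proposition}\label{prop:domain}
\leavevmode
\begin{enumerate}
\item If the number of variable types is not two, then $\X$ is regular if and only if every $\G_i$ is a generalized matroid and
\[
\X=\{A:|A|=q\text{ and }A\cap\A_i\in\G_i\text{ for all }i\}.
\]
\item If it is two, then $\X$ is regular if and only if it is endpoint-regular and there are no ranking $P$ and indices $k<l$ with $a_l\pri a_k$ and $b_k\pri b_l$.
\item If membership in $\X$ depends only on $\xi(A)$, then $\X$ is regular if and only if $\X=\{A:|A|=q,\ L\leq\xi(A)\leq U\}$ for some $L,U\in\Z_+^n$.
\end{enumerate}
\end{proposition}

Apart from the two-type case, class $(b)$ is therefore the largest domain for Proposition~\ref{prop:standard} with disjoint types. Part $(iii)$ singles out type-specific reserves and quotas among all constraints on composition. Even quotas on unions of types can fail. For instance, take four agents of distinct types and give one seat to types $\{1,2\}$ and one to types $\{3,4\}$. This family is endpoint-regular but not regular.

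\section{Diversity Standards}
We conclude by exchanging the roles of the two objectives. The counterparts of Propositions~\ref{prop:standard} and~\ref{prop:frontier} are the following properties.
\begin{description}
\item[(D1)] For every feasible $(B,z)$, among the feasible outcomes $(A,y)$ with $y\wdiv z$, there is one whose group priority dominates the groups of all the others.
\item[(D2)] If $(A,y)$ is efficient, $(B,z)$ is feasible, and $z\wdiv y$, then $A$ priority dominates $B$.
\end{description}
Priority dominance is equivalent to having a weakly higher total under every score. Thus (D2) says that the frontier is unchanged when merit is measured by any total score and diversity by the preorder.

Call types $i$ and $j$ \emph{congruent} if $t_i-t_j\in\Z$. The target is \emph{aligned} if all types, with at most one exception, are congruent to each other. Uniform targets and integer targets are aligned.

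\begin{proposition}\label{prop:dual}
Fix $n$, $q$, and $r$.
\begin{enumerate}
\item If $n\leq4$ or the target is aligned, then \textup{(D1)} holds for every linking system and priority ranking.
\item If $n\leq5$ or the target is aligned, then \textup{(D2)} holds for every linking system and priority ranking.
\item Suppose that the target is not aligned and that $qr_i\geq3$ for all $i$. If $n\geq5$, then \textup{(D1)} fails for some population and ranking in the basic model. If $n\geq6$, the same is true of \textup{(D2)}.
\end{enumerate}
\end{proposition}

Both thresholds are therefore sharp. Merit standards give a robust choice for every target, whereas diversity standards do not.

\begin{remark}
Part $(iii)$ needs some condition on size, since (D1) and (D2) always hold when $q=1$. We do not determine exactly which non-aligned targets with $\min_i qr_i<3$ satisfy them.
\end{remark}

\appendix
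\section{Appendix}
We use four standard facts.
\begin{enumerate}[label={(F\arabic*)}]
\item Minkowski sums of $M$-convex sets are $M$-convex \citep[Theorem 4.23]{murota}. Directly from the definition, $M$-convexity is also preserved by integer translation, negation, adding or deleting constant coordinates, and nonempty intersection with an integer box.
\item In the definition of $M$-convexity, it suffices to require $p-\chi_e+\chi_f\in S$ \citep[Theorem 4.3]{murota}.
\item A nonempty family of equal-sized sets is a base family if and only if, for every ranking, it has a member that priority dominates all members \citep[see][Chapter 1]{gale,bgw}. We call this member the \emph{best} one.
\item The transversals of a finite list of finite sets, if there are any, form a base family \citep{edmonds}. This applies to the groups that meet $c$, which are the transversals of $T_{c_1},\dots,T_{c_q}$.
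\end{enumerate}

For overlapping types, $\widehat\Lambda$ is the Minkowski sum, over agents $a$, of the sets $\{0\}\cup\{\chi_i-\chi_a:a\text{ has type }i\}$. Each is a translate of a set of unit vectors, and so is $M$-convex. In $(b)$, $\widehat\Lambda$ is a Minkowski sum of one $M$-convex set per type. Thus (F1) shows that $(a)$--$(d)$ are linking systems.

\subsection{Merit standards}
\begin{lemma}\label{lem:link}
Let $\Lambda$ be a linking system. If $\mathcal M$ is a base family, then $\{y:(A,y)\in\Lambda\text{ for some }A\in\mathcal M\}$ is empty or $M$-convex. If $Y$ is $M$-convex, then $\{A:(A,y)\in\Lambda\text{ for some }y\in Y\}$ is empty or a base family.
\end{lemma}
\begin{proof}
Use (F1). For the first claim, add $\{(\chi_B,0):B\in\mathcal M\}$ to $\widehat\Lambda$ and require the agent coordinates to be zero. For the second, add $\{(0,-y):y\in Y\}$ and require the type coordinates to be zero.
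\end{proof}

In particular, $\xi$ maps base families to $M$-convex sets. Also, the \emph{trace} $\{A\cap E:A\in\mathcal M\}$ of a base family on a set $E$ is a generalized matroid. To see this, give each element of $E$ its own type and all other elements a common type, apply $\xi$, and then negate and translate.

\begin{lemma}\label{lem:nearest}
Let $Y\subseteq\Z^n$ be a finite $M$-convex set of vectors with sum $q$, and let $F$ be the set of its points nearest to $t$. Then $F$ is $M$-convex, and its points differ by at most one in each coordinate. Every $z\in Y$ is joined to every $y\in F$ by a path in $Y$ whose steps are unit transfers of the deviations. Hence $y\wdiv z$, strictly if and only if $z\notin F$.
\end{lemma}
\begin{proof}
Let $y\in F$, $z\in Y$, and $y_i>z_i$. An exchange gives $j$ with $y_j<z_j$ such that $y'=y-\chi_i+\chi_j$ and $z'=z+\chi_i-\chi_j$ lie in $Y$. Since $y'$ is no nearer to $t$ than $y$,
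\[
d_j(z)\geq d_j(y)+1\geq d_i(y)\geq d_i(z)+1.
\]
So the move from $z$ to $z'$ is a unit transfer that reduces the $\ell_1$-distance to $y$. Induction gives the path. If $z\in F$, then also $d_j(z)\leq d_i(z)+1$, so equality holds throughout. In that case $y',z'\in F$ and $y_i=z_i+1$. The last claim follows because $-\|\cdot\|^2$ is strictly Schur-concave.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:standard}]
By (F4) and Lemma~\ref{lem:link}, the distributions of the feasible outcomes that meet $c$ form an $M$-convex set. Let $F$ be the set of its points nearest to $t$. By Lemmas~\ref{lem:nearest} and~\ref{lem:link}, the family $\mathcal M$ of all groups linked to a point of $F$ is a base family. Let $A$ be its best member, linked to $y\in F$. Some member of $\mathcal M$ meets $c$, so $A$ does too, by \eqref{eq:meet}.

Let $(B,z)$ be feasible and meet $c$. If $z\notin F$, then $y\sdiv z$. If $z\in F$, then $y\sim_r z$ and $B\in\mathcal M$, so $A$ priority dominates $B$. Finally, two optimal groups dominate each other and hence coincide.
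\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:policy}]
Let $\Lambda_k$ be the set of outcomes in $\Lambda$ of size $k$ that meet $(c_1,\dots,c_k)$. An exchange with $(\varnothing,0)$ shows that any member can be deleted from an outcome in $\Lambda$, together with one unit of some type. Deleting worst members shows that every $\Lambda_k$ is nonempty. Order the pairs
\[
W(A,y)\coloneqq\Big(\|y-t\|^2,\ \sum_{a\in A}\rk(a)\Big)
\]
lexicographically. At step $k$, every listed extension lies in $\Lambda_k$, and the policy takes one with the least $W$. We show by induction that it minimizes $W$ on $\Lambda_k$.

Let $(A,y)$ minimize $W$ on $\Lambda_{k-1}$ and let $(B,z)$ minimize it on $\Lambda_k$. Make an exchange at the worst agent $b$ of $B\setminus A$. If the other coordinate is an agent $a\in A\setminus B$, then $(A+b-a,y)$ and $(B+a-b,z)$ lie in $\Lambda$. One of them replaces an agent by a better one, contradicting minimality. So the other coordinate is a type $j$ with $y_j<z_j$, and $(A+b,y+\chi_j)$ and $(B-b,z-\chi_j)$ lie in $\Lambda$.

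The first is a listed extension, since $\rk(b)\leq c_k$. The second lies in $\Lambda_{k-1}$ by \eqref{eq:meet}. Indeed, for $m<\rk(b)$ we have $|(B-b)\cap T_m|=|B\cap T_m|$. For $m\geq\rk(b)$, every member of $B$ outside $T_m$ belongs to $A$, so $|(B-b)\cap T_m|\geq|A\cap T_m|$. Since $y_j<z_j$,
\[
W(A+b,y+\chi_j)+W(B-b,z-\chi_j)\leq W(A,y)+W(B,z).
\]
Hence $W(A+b,y+\chi_j)\leq W(B,z)$, which completes the induction.

A minimizer of $W$ on $\Lambda_q$ cannot be strictly less diverse than the $c$-optimal outcome. It is therefore equally diverse and priority dominated by it. As its sum of ranks is no larger, it has the same group.
\end{proof}

\subsection{The frontier}
Fix a feasible $(A,y)$, and put $p\coloneqq(-\chi_A,y)$ and $w\coloneqq d(y)$. For $e,f\in\A\cup\N$, write $e\to f$ if $p-\chi_e+\chi_f\in\widehat\Lambda$. This relation is reflexive. An arrow between distinct nodes never leaves a selected agent and never enters a rejected one.

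\begin{lemma}\label{lem:arrows}
The relation $\to$ is transitive. If $\pi_e\leq\pi_f$ whenever $e\to f$, then $\pi\cdot p'\geq\pi\cdot p$ for all $p'\in\widehat\Lambda$. If Part $(v)$ of Proposition~\ref{prop:frontier} holds, then for all $a\in A$, $b\notin A$, and $i,j\in\N$:
\begin{enumerate}[label={\textup{(L\arabic*)}}]
\item if $b\to a$, then $a\pri b$;
\item if $i\to j$, then $w_i\leq w_j+1$;
\item if $b\to j$, $i\to a$, and $b\pri a$, then $w_i<w_j+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $e\to f\to f'$ with the three nodes distinct. An exchange at $f$ between $p-\chi_e+\chi_f$ and $p-\chi_f+\chi_{f'}$ produces $p$ and $p-\chi_e+\chi_{f'}$, whichever other coordinate it uses. This proves transitivity.

If $p'\neq p$, an exchange gives an arrow $e\to f$ such that $p'+\chi_e-\chi_f\in\widehat\Lambda$ is closer to $p$ in $\ell_1$. Its inner product with $\pi$ is at most $\pi\cdot p'$. Induction proves the second claim.

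If (L1) or (L2) fails, then $(A+b-a,y)$ or $(A,y-\chi_i+\chi_j)$ is an improvement. If (L3) fails, then $i\neq j$. An exchange at $i$ between $p-\chi_b+\chi_j$ and $p-\chi_i+\chi_a$ uses $a$ or $b$ as the other coordinate. Accordingly, $(A+b-a,y-\chi_i+\chi_j)$ or $(A+b-a,y)$ is feasible. Either is an improvement excluded by $(v)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:frontier}]
\emph{$(i)\Rightarrow(ii)$:} Let $c$ list the ranks of the members of $A$, and let $(B,z)$ be $c$-optimal. Then $B$ priority dominates $A$ and $z\wdiv y$. Efficiency gives $B=A$ and $z\sim_r y$, so $(A,y)$ is $c$-optimal.

\emph{$(ii)\Rightarrow(iii)$:} If $(B,z)$ is feasible and $B$ priority dominates $A$, then $B$ meets $c$. So either $y\sdiv z$, or $y\sim_r z$ and $B=A$. Neither case is an improvement under $\Psi$.

The implications $(iii)\Rightarrow(iv)\Rightarrow(i)\Rightarrow(v)$ and $(vi)\Rightarrow(i)$ are immediate.

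\emph{$(v)\Rightarrow(vi)$:} We first construct levels $\ell$ that weakly increase along arrows. For an agent $e$, let $\lambda_e$ be the largest $w_i$ such that $i\to a$ for some $a\in A$ with $\rk(a)\geq\rk(e)$. If there is no such $i$, let $\lambda_e=\min_iw_i$. Put $\ell_e\coloneqq\lambda_e+\varepsilon/\rk(e)$, which strictly decreases with rank. By (L3), we can take $\varepsilon>0$ so small that $\ell_b<w_j+1$ whenever a rejected agent $b$ has an arrow to a type $j$. For a type $j$, put
\[
\ell_j\coloneqq\max\big(\{w_i:i\in\N,\ i\to j\}\cup\{\ell_b:b\in\A\setminus A,\ b\to j\}\big).
\]
By reflexivity and (L2), $w_j\leq\ell_j\leq w_j+1$.

Levels weakly increase along arrows $b\to a$ by (L1), along $b\to j$ by definition, and along $i\to j$ by transitivity. Now let $j\to a$. Every $i\to j$ satisfies $i\to a$, so $w_i\leq\ell_a$. Every $b\to j$ satisfies $b\to a$, so $\ell_b\leq\ell_a$. Hence $\ell_j\leq\ell_a$.

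The function $h(s)\coloneqq g(s-1)-g(s)$ is strictly increasing. Put $\pi_e\coloneqq h(\ell_e)$ for all nodes, and let the score $v$ be the restriction of $\pi$ to agents. Since $h(w_j)\leq\pi_j\leq h(w_j+1)$, we have $g(w_j+\delta)-g(w_j)\leq-\pi_j\delta$ for every integer $\delta$. Moving from $p$ to $p'\in\widehat\Lambda$ therefore changes the objective by at most $-\pi\cdot(p'-p)$, which is nonpositive by Lemma~\ref{lem:arrows}.
\end{proof}

\subsection{Maximal domains}
Two integer vectors are \emph{adjacent} if their difference is $\chi_e-\chi_f$ with $e\neq f$. A set is \emph{connected} if any two of its points are joined within it by a path of adjacent points. An $M$-convex set is connected, by paths that leave unchanged every coordinate on which the endpoints agree.

\begin{lemma}\label{lem:local}
Let $S\subseteq\Z^E$ be nonempty and connected. Suppose that for all $p,p'\in S$ with $\|p-p'\|_1=4$ there are $x,x'\in S$, possibly equal, that are adjacent to both and satisfy $x+x'=p+p'$. Then $S$ is $M$-convex.
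\end{lemma}
\begin{proof}
Consider a shortest path in $S$ between any two points $p$ and $p'$. Points two steps apart on it are at $\ell_1$-distance four. By hypothesis, we can reroute any two consecutive steps so that their two decreases occur in either order. Suppose that a coordinate decreases at one step and increases at another. We can move the decrease toward the increase until the two steps are consecutive, and then shorten the path, which is impossible. So every coordinate is monotone along every shortest path.

If $p_e>p'_e$, move a decrease of $e$ to the first step. This gives $p-\chi_e+\chi_f\in S$, and monotonicity gives $p_f<p'_f$. Apply (F2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:endpoint}]
For a target $t$, let $F(t)$ be the set of points of $Y$ nearest to $t$, and let $\X(t)\coloneqq\{A\in\X:\xi(A)\in F(t)\}$.\medskip

\noindent\emph{``If'' direction:} By Lemma~\ref{lem:nearest}, $F(t)$ is $M$-convex, and its $i$-th coordinates lie in some set $\{k_i,k_i+1\}$. By $(iii)$, the members of the families $\G_i$ with these sizes define a linking system of class $(b)$. By $(ii)$, the groups that it links to $F(t)$ are exactly those in $\X(t)$. So $\X(t)$ is a base family, and its best member is optimal by Lemma~\ref{lem:nearest}.\medskip

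\noindent\emph{``Only if'' direction:} An optimal group belongs to $\X(t)$ and priority dominates all its members. Since this holds for every ranking, (F3) shows that $\X(t)$ is a base family. Hence $F(t)$ is $M$-convex for every $t\geq0$ with sum $q$.

We first show that $Y$ is connected. Each $F(t)$ lies in a single component of $Y$. For each component, the targets whose nearest points lie in it form a nonempty closed set. These finitely many sets partition the simplex of targets, so there is only one.

Now let $y,z\in Y$ with $\|y-z\|_1=4$. If they differ in four coordinates, no integer vector is nearer than they are to $t=(y+z)/2$. Both lie in $F(t)$, and an exchange there gives the points required by Lemma~\ref{lem:local}. Otherwise, all exchanges between $y$ and $z$ produce the same unordered pair $x,x'\geq0$. If $x\notin Y$, then $y,z\in F(x)$ because both are adjacent to $x$. But then $M$-convexity gives $x\in F(x)\subseteq Y$. So $x\in Y$, and likewise $x'\in Y$. This proves $(i)$.

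Suppose that all members of a base family have the same number of type-$i$ agents. An exchange must then replace a type-$i$ agent by another one. So for members $A$ and $B$, repeated exchanges show that $(A\setminus\A_i)\cup(B\cap\A_i)$ is a member. We use this observation twice.

First, for $y\in Y$, the family $\X(y)$ of feasible groups with distribution $y$ is the product of its traces on the sets $\A_i$. Second, for adjacent $y,y'\in Y$, the union $\X(y)\cup\X(y')=\X((y+y')/2)$ is a base family. So $\X(y)$ and $\X(y')$ have the same trace on $\A_i$ whenever $y_i=y'_i$. By $(i)$, the trace of $\X(y)$ on $\A_i$ therefore depends only on $y_i$, and it consists of all members of $\G_i$ of that size. This proves $(ii)$.

If both sizes $k$ and $k+1$ occur in $\G_i$, there are adjacent $y,y'\in Y$ with $y_i=k$ and $y'_i=k+1$. The family in $(iii)$ is then the trace of $\X(y)\cup\X(y')$. If only one size occurs, it is the trace of some $\X(y)$. This proves $(iii)$.
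\end{proof}

In a generalized matroid, the best members $G$ and $G'$ of sizes $k$ and $k+1$ are nested. Otherwise, an exchange at $a\in G\setminus G'$ gives $b\in G'\setminus G$ such that $G+b-a$ and $G'+a-b$ are members, and one of these is better than the set it replaces. Together with Proposition~\ref{prop:endpoint}, this justifies the description of $A_k$ in the text. It also shows that $a_k$ and $b_k$ depend only on the rankings within types.

\begin{proof}[Proof of Proposition~\ref{prop:domain}]
\emph{Parts $(i)$ and $(iii)$:} Sufficiency follows from Proposition~\ref{prop:standard}. For necessity, let $\X$ be regular, so that Proposition~\ref{prop:endpoint} applies. Let $L_i$ and $U_i$ be the least and greatest values of $y_i$ on $Y$.

Given a set $C$ of $q-2$ agents and an ordered list of four others, we will rank $C$ first and the list next, and use the standard $c^*=(1,\dots,q-2,q,q+2)$. A group meets $c^*$ exactly when it consists of $C$ and a pair from the list other than the last two.\medskip

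\noindent\emph{Step 1: If $y,z\in Y$ and $\|y-z\|_1=4$, then every $x$ adjacent to both lies in $Y$.}
This follows from $M$-convexity unless $y$ and $z$ differ in four coordinates. In that case, nestedness and Part $(ii)$ of Proposition~\ref{prop:endpoint} give feasible groups $C+a+a'$ and $C+b+b'$ with distributions $y$ and $z$, where the four agents have distinct types. Label them so that $x=\xi(C+a+b)$. Use the list $a',b,a,b'$ and the target
\[
t=\xi(C)+\chi_{\tau(a)}+\tfrac12\chi_{\tau(b)}+\tfrac12\chi_{\tau(b')}.
\]
Both groups meet $c^*$. The least deviation of the first is $-1/2$, and the greatest deviation of the second is $1/2$. So all deviations of the optimal group lie in $[-1/2,1/2]$. It therefore contains $a$ and not $a'$. Since $C+a+b'$ does not meet $c^*$, the optimal group is $C+a+b$, and $x\in Y$.\medskip

\noindent\emph{Step 2: $Y=\{y\in\Z^n:L\leq y\leq U,\ \tot y=q\}$.}
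Let $y\in Y$ and $i\neq j$, with $y_i>L_i$ and $y_j<U_j$. By $M$-convexity, $y-\chi_i+\chi_k$ and $y+\chi_j-\chi_l$ lie in $Y$ for some $k\neq i$ and $l\neq j$. If $k=j$ or $l=i$, then $y-\chi_i+\chi_j\in Y$. Otherwise the two points are at $\ell_1$-distance four, and Step 1 gives the same conclusion. Such moves reach every integer vector with sum $q$ between $L$ and $U$. This proves Part $(iii)$ and the formula for $\X$ in Part $(i)$.\medskip

\noindent\emph{Step 3: If the number of variable types is not two, each $\G_i$ is a generalized matroid.}
Apply Lemma~\ref{lem:local} to $\{(-\chi_G,|G|):G\in\G_i\}$. Proposition~\ref{prop:endpoint} gives connectedness, and it covers pairs whose sizes differ by at most one. By symmetry, it remains to show that $G+a\in\G_i$ whenever $G$ and $G+a+a'$ belong to $\G_i$, with $a,a'\notin G$ distinct.

Here $i$ is variable. A single type cannot be the only variable one, so there are two other variable types $j$ and $l$. We have
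\[
\sum_{k\neq i}L_k\leq q-|G|-2\leq\sum_{k\neq i}U_k-2.
\]
By Step 2, there is $y\in Y$ with $y_i=|G|+2$, $y_j<U_j$, and $y_l<U_l$, and then $y-2\chi_i+\chi_j+\chi_l\in Y$. As in Step 1, we obtain feasible groups $C+a+a'$ and $C+b+b'$ with $C\cap\A_i=G$, $\tau(b)=j$, and $\tau(b')=l$.

Use the list $a,b,b',a'$ and the target $t=\xi(C+a+b')$. If $G+a\notin\G_i$, the only feasible groups that meet $c^*$ are these two and possibly $C+b+a'$. Their deviations are $\chi_i-\chi_l$, $\chi_j-\chi_i$, and $\chi_j-\chi_l$, so they are equally diverse. Their positions in the list are $(1,4)$, $(2,3)$, and $(2,4)$. None priority dominates both of the first two, contradicting regularity.\medskip

\noindent\emph{Part $(ii)$:} Suppose that the stated conditions hold. For each $m$, the sequence $|A_k\cap T_m|$ cannot fall at a step $k$ and rise at a later step $l$. Otherwise $b_k,a_l\in T_m$ and $a_k,b_l\notin T_m$, which is the excluded pattern. By \eqref{eq:meet}, the indices $k$ for which $A_k$ meets a given standard form an interval. By Lemma~\ref{lem:nearest}, the most diverse distributions then correspond to one index or to two consecutive ones. In the latter case the two groups differ by a swap, so one priority dominates the other. Thus $\X$ is regular.

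Conversely, let $\X$ be endpoint-regular, with $a_l\pri a_k$ and $b_k\pri b_l$ for some $k<l$. Let $T$ consist of the type-$1$ agents ranked weakly above $a_l$ and the type-$2$ agents ranked weakly above $b_k$. Keeping the rankings within types, rerank the agents in the blocks
\[
T\cap\A_1,\quad T\cap\A_2,\quad\A_2\setminus T,\quad\A_1\setminus T,
\]
followed by everyone else. This does not change the groups $A_j$. The sequence $|A_j\cap T|$ falls at step $k$ and rises at step $l$. Replacing $k<l$ by a closest pair with this property, we may assume that it is constant in between.

Let $c$ be the coordinatewise maximum of the increasing lists of ranks of $A_{k-1}$ and $A_l$. Both groups meet $c$. No feasible group with an intermediate distribution does, because it has too few members in $T$. Take the midpoint of the two distributions as the target. An optimal group must have one of these two distributions and priority dominate both groups, so one of $A_{k-1}$ and $A_l$ must dominate the other. But $A_l$ has more members in the top segment $T\cap\A_1$. It also has more in $\A_1\setminus T$, and hence fewer in the top segment $T\cup\A_2$. So $\X$ is not regular.
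\end{proof}

\subsection{Diversity standards}
If the target is aligned, at most one type is incongruent to two or more others. This is the only consequence of alignment that we use.

\begin{lemma}\label{lem:upper}
Suppose that $n\leq4$ or that the target is aligned. For every $z\in\Z^n$ with sum $q$, the set $D\coloneqq\{y\in\Z^n:\tot y=q,\ y\wdiv z\}$ is $M$-convex.
\end{lemma}
\begin{proof}
The set $D$ is finite. Apply Lemma~\ref{lem:nearest} to the vectors with sum $q$ in an integer box containing $D$. Unit transfers never leave $D$, and they join all its points to a common one. So $D$ is connected. We check the other hypothesis of Lemma~\ref{lem:local}.

Put $w\coloneqq d(z)$. Two points of $D$ at $\ell_1$-distance four have deviations $u+\chi_i+\chi_{i'}$ and $u+\chi_j+\chi_{j'}$, where $\{i,i'\}\cap\{j,j'\}=\varnothing$, $u_i\leq u_{i'}$, and $u_j\leq u_{j'}$. We allow $i=i'$ and $j=j'$. Define
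\[
\alpha\coloneqq u_i+1,\quad\alpha'\coloneqq(u+\chi_i+\chi_{i'})_{i'},\quad\beta\coloneqq u_j+1,\quad\beta'\coloneqq(u+\chi_j+\chi_{j'})_{j'}.
\]
Then $\alpha\leq\alpha'$ and $\beta\leq\beta'$. By symmetry, assume that $\beta'\leq\alpha'$. Raising a coordinate from $\gamma-1$ to $\gamma$ increases $H_s$ by $\rho_s(\gamma)\coloneqq\min\{1,(\gamma-s)_+\}$. Hence, for all $s$,
\begin{equation}\label{eq:ramp}
\max\{\rho_s(\alpha)+\rho_s(\alpha'),\ \rho_s(\beta)+\rho_s(\beta')\}\leq H_s(w)-H_s(u).
\end{equation}

It suffices to show that $w$ majorizes $u+\chi_i+\chi_{j'}$ and $x\coloneqq u+\chi_{i'}+\chi_j$. The first adds at most $\rho_s(\alpha)+\rho_s(\beta')$ to $H_s(u)$, so \eqref{eq:ramp} covers it. If $i=i'$, the same bound covers $x$. If $i\neq i'$, then $x$ adds $\rho_s(\alpha')+\rho_s(\beta)$, which \eqref{eq:ramp} covers when $\beta\leq\alpha$. So assume that $i\neq i'$ and $\alpha<\beta$.

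Let $\varphi(s)\coloneqq H_s(w)-H_s(x)$. By \eqref{eq:ramp}, $\varphi(s)\geq0$ for $s\geq\beta$, where $\rho_s(\beta)=0$, and for $s\leq\beta'-1$, where $\rho_s(\beta')=1$. Suppose that $\varphi$ is negative somewhere. Then the interval $I\coloneqq(\beta'-1,\beta)$ is nonempty, which forces $j\neq j'$. The function $\varphi$ is continuous and piecewise linear with integer slopes, so its slope rises by at least two within $I$. Each unit of this rise requires a coordinate of $w$. Thus at least two coordinates of $w$ lie in $I$.

The open interval $I$ has length at most one, and its endpoints equal $w_{j'}$ and $w_j$ modulo one. So both $j$ and $j'$ are incongruent to the two types just found. This is impossible if the target is aligned or $n\leq3$.

If $n=4$, it follows that $w_i,w_{i'}\in I$. A largest coordinate $w_k$ of $w$ satisfies $w_k\geq\alpha'\geq\beta$, so $k\in\{j,j'\}$. Let $\gamma=\beta$ if $k=j$ and $\gamma=\beta'$ if $k=j'$. Then $w_k+w_{i'}-\alpha'-\gamma$ is an integer. It exceeds $-1$ because $w_{i'}>\beta'-1$. Hence $w_k+w_{i'}\geq\alpha'+\beta$. The coordinates of $x$ are $\alpha'$, $\beta$, $\beta'-1$, and $\alpha-1$, so for every $s\in I$,
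\[
H_s(x)=\alpha'+\beta-2s\leq w_k+w_{i'}-2s\leq H_s(w).
\]
This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:cut}
Suppose that $n\leq5$ or that the target is aligned. Let $y,z\in\Z^n$ satisfy $z\wdiv y$, and put $w\coloneqq d(y)$. If $J\subseteq\N$ satisfies $w_i<w_j+1$ for all $i\notin J$ and $j\in J$, then $z(J)\leq y(J)$.
\end{lemma}
\begin{proof}
Let $\delta\coloneqq z-y$, and suppose that $\delta(J)\geq1$. Then $J$ and its complement are nonempty. Put $s\coloneqq\max_{i\notin J}w_i$. For $j\in J$, let $\eta_j\coloneqq(s-w_j)_+$ if $\delta_j>0$, and $\eta_j\coloneqq0$ otherwise. Each $\eta_j$ is less than one. Types outside $J$ contribute nothing to $H_s(w)$, so
\[
0\geq H_s(w+\delta)-H_s(w)\geq\sum_{j\in J}(\delta_j-\eta_j).
\]
Hence at least two types $j\in J$ have $\eta_j>0$, that is, $\delta_j>0$ and $s-1<w_j<s$. Their terms in the sum are positive, so a third type in $J$ has $\delta_j<0$. Thus $|J|\geq3$, and a type outside $J$ that attains $s$ is incongruent to two others.

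The same argument applies to $-w$, $-\delta$, and $\N\setminus J$. It shows that $|\N\setminus J|\geq3$ and that a type in $J$ is incongruent to two others. So $n\geq6$ and the target is not aligned, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dual}]
\emph{Part $(i)$:} By Lemmas~\ref{lem:upper} and~\ref{lem:link}, the groups in (D1) form a base family. Apply (F3).\medskip

\noindent\emph{Part $(ii)$:} Let $(A,y)$ and $(B,z)$ be as in (D2), and use the notation of Lemma~\ref{lem:arrows} at $(A,y)$. Fix $m$. Let $\mu$ be the least $w_j$ among the types that receive an arrow from $T_m\setminus A$, with $\mu=\infty$ if there are none. Let $R$ be the set of nodes that receive an arrow from
\[
(T_m\setminus A)\cup\{i\in\N:w_i\geq\mu+1\},
\]
including these nodes themselves, and let $J\coloneqq R\cap\N$. By (L2), $w_j\geq\mu$ on $J$. Also $w_i<\mu+1$ outside $J$. Lemma~\ref{lem:cut} gives $z(J)\leq y(J)$.

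By (L1) and (L3), every selected agent in $R$ outranks some agent of $T_m\setminus A$. Hence $R\cap\A\subseteq T_m$, while $T_m\setminus R\subseteq A$ by construction. No arrow leaves $R$, so Lemma~\ref{lem:arrows} applies to $\pi=\chi_R$. Therefore
\[
|B\cap T_m|-|A\cap T_m|\leq|B\cap R|-|A\cap R|\leq z(J)-y(J)\leq0.
\]
Since $m$ is arbitrary, $A$ priority dominates $B$.\medskip

\noindent\emph{Part $(iii)$:} There are four types of which no three are congruent. Take two from one congruence class and two from outside it, or any four if all classes are singletons. Their numbers $-t_i$ divide the circle $\R/\Z$ into four arcs, and no two consecutive arcs both have length zero. So two opposite arcs have positive length. Cut the circle in the shorter of these two. After relabeling, we obtain numbers $\theta_i\in\Z-t_i$ with $\theta_1\in(-1,0]$ and
\[
\theta_1\geq\theta_2>\theta_3\geq\theta_4>\theta_1-1,\qquad\theta_2-\theta_3\geq\theta_4+1-\theta_1.
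\]
In particular, $\theta_i>-2$ and $\theta_1+\dots+\theta_4\leq-1$. For every $K\geq2$,
\begin{equation}\label{eq:five}
(\theta_1,\theta_2,\theta_3,\theta_4-1,K)\succ(\theta_1-1,\theta_2-1,\theta_3+1,\theta_4+1,K-1).
\end{equation}
Indeed, after sorting both vectors, the differences of their partial sums are
\[
1,\quad\theta_1-\theta_3,\quad\theta_1+\theta_2-\theta_3-\theta_4-1,\quad\theta_2-\theta_4,\quad0.
\]
In both constructions below, $a_i$ is an agent of type $i$, and $C$ is a set of further agents, of types $1,\dots,5$, ranked above everyone else. The first five coordinates of $\xi(C)-t$ are
\[
(\theta_1-1,\ \theta_2-1,\ \theta_3,\ \theta_4,\ K-1),
\]
with $K$ determined by the size of $C$. Since $t_i\geq3$, all the counts involved are nonnegative integers.

For (D1), take $|C|=q-2$, so that $K=1-\sum_{i\leq4}\theta_i+\sum_{i\geq6}t_i\geq2$. The remaining agents are $a_5,a_3,a_4,a_2,a_1$, in this order. Let $z$ be the distribution of the group obtained from $C+a_1+a_2+a_5$ by deleting a type-$4$ agent. Its first five deviations are the left side of \eqref{eq:five}. The group $C+a_3+a_4$ is more $r$-diverse than $z$ by \eqref{eq:five}. So is $C+a_5+a_2$, by a unit transfer from type $1$ to type $4$. The only groups that priority dominate both are $C+a_5+a_3$ and $C+a_5+a_4$. Each has two deviations that sum to at least $K+\theta_4+1$. This exceeds $K+\theta_1$, the sum of the two largest deviations of $z$. So neither is more $r$-diverse than $z$, and (D1) fails.

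For (D2), let $n\geq6$ and take $|C|=q-3$, so that $K=-\sum_{i\leq4}\theta_i+\sum_{i\geq6}t_i\geq2$. The remaining agents are $a_5,a_3,a_4,a_1,a_2,a_6$, in this order. Let
\[
A\coloneqq C+a_5+a_1+a_2\quad\text{and}\quad B\coloneqq C+a_3+a_4+a_6.
\]
The only rejected agents who outrank members of $A$ are $a_3$ and $a_4$, and the members they outrank are $a_1$ and $a_2$. Since $\theta_1<\theta_4+1$, condition \eqref{eq:swap} shows that $A$ is efficient. Because $\theta_4>-2\geq1-t_6$, moving one unit from type $4$ to type $6$ in $d(\xi(A))$ is a unit transfer. Following it by \eqref{eq:five} gives $\xi(B)\wdiv\xi(A)$. Yet $B$ contains two of $a_5,a_3,a_4$ and $A$ contains only one. So $A$ does not priority dominate $B$, and (D2) fails.
\end{proof}

\end{document}
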